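\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DHc}{\mathrm{DH}_{\mathrm{c}}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
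\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Sym}{Sym}

\title{A converse theorem for motivic Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a complex of mixed Hodge modules on a complex variety $X$ is of geometric origin as soon as its cohomology on every smooth $X$-scheme is built from Hodge structures of geometric origin.
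No integral structure is assumed.
As a consequence, Drew's motivic Hodge modules are determined, inside M.~Saito's theory, by their value over a point.
The same holds for every countably generated six-functor subformalism of mixed Hodge modules.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Historical background}

There are two theories of coefficients for mixed Hodge theory on a complex variety $X$.
The first is the derived category $\D(X)=\D^{\mathrm b}(\mathrm{MHM}(X))$ of M.~Saito (\cite{Saito}).
The second is the category $\DHc(X)$ of constructible motivic Hodge modules, which B.~Drew defined as modules over the motivic spectrum representing absolute Hodge cohomology (\cite{Drew}).
Drew expected the second to embed in the first, compatibly with the six functors.
S.~Tubach proved this, and identified the image with the complexes of geometric origin (\cite{Tubach1,Tubach2}).

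That description of the image is extrinsic: to show that a given complex belongs to $\DHc(X)$, one has to exhibit families of varieties.
Drew also suggested, as a heuristic, that $\DHc(-)$ should be pinned down by the cohomology that it computes (\cite[\S1]{Drew}).
One is thus led to ask whether geometric origin over $X$ can be recognized from Hodge structures alone.

\subsection*{The converse problem}

Call a mixed Hodge structure \emph{geometric} if each of its simple subquotients is a direct summand of $\HH^i(Y,\Q)(r)$ for some smooth projective variety $Y$ and some $i,r$.
Every Hodge structure extracted from an object of $\DHc(X)$ by the six functors is geometric.
We are asking for the converse.

For a variation of Hodge structure with a monodromy-invariant lattice, it is enough to know that the fibers are geometric.
Indeed, there are only countably many families of varieties to consider, and the locus where fibers of two integral variations share a summand is a countable union of algebraic sets, by Cattani, Deligne and Kaplan (\cite{CDK}).
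We regard this case as known to experts.

Saito's category is much larger, because its objects need not admit lattices.
The theorem of \cite{CDK} is then unavailable, and Hodge loci can behave quite differently, as the examples of Baldi and Lam show (\cite{BL}).
In this generality the criterion by fibers is false.
A rational local system with infinite orthogonal monodromy on an elliptic curve underlies a variation with trivial fibers, and even its cohomology on every curve is geometric, yet it is not of geometric origin (Example~\ref{ex:rotation}).

Our remedy follows the pattern of Weil's converse theorem for modular forms (\cite{Weil}): one tests the object against sufficiently many twists.

\subsection*{Main results}

\begin{thm}
\label{thm:A}
Let $X$ be a complex variety and $M\in\D(X)$.
The following are equivalent:
\begin{enumerate}
\item $M$ belongs to $\DHc(X)$;
\item $\HH^i(Y,f^*M)$ is geometric for every smooth morphism $f:Y\to X$ and every $i$;
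\item $\Hc^i(Y,f^*M)$ is geometric for every morphism $f:Y\to X$ and every $i$.
\end{enumerate}
In particular, a polarizable rational variation of Hodge structure in $\D(X)$ that satisfies $(2)$ is, on a dense open subset, a direct summand of a sum of Tate twists of variations $\mathrm R^ip_*\Q$ with $p$ smooth and projective.
Its monodromy therefore preserves a lattice.
\end{thm}

Conditions $(2)$ and $(3)$ concern the isomorphism class of one Hodge structure at a time.
No compatibility is required among the varieties that realize these Hodge structures.

Geometric origin plays no special role in the proof.
By a \emph{subformalism} of $\D(-)$ we mean a system of full triangulated subcategories containing the Tate objects and stable under the six functors and passage to simple constituents (Definition~\ref{def:sub}).
The smallest one is $\DHc(-)$.

\begin{thm}
\label{thm:B}
Let $\cD$ be a subformalism of $\D(-)$ generated by countably many objects.
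An object $M\in\D(X)$ belongs to $\cD(X)$ if and only if $\HH^i(Y,f^*M)\in\cD(\pt)$ for every smooth $f:Y\to X$ and every $i$.

Consequently, any subformalism $\cD'$ with $\cD'(\pt)\subseteq\cD(\pt)$ is contained in $\cD$.
Countably generated subformalisms are thus determined by their values over a point, and $\DHc(-)$ is the only subformalism whose value over a point is $\DHc(\pt)$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
See Theorem~\ref{thm:main} and Corollaries~\ref{cor:A} and~\ref{cor:B}.
\end{proof}

The categories $\DHc(X)$ are closed under extensions.
In Theorem~\ref{thm:strict} we deduce a criterion for the finer notion of geometric origin in which the extension data must also come from motives.

The argument runs as follows.
To a variation $F$ on a curve we attach a variation $V$ on a surface, whose fiber at $(t,u)$ is the cohomology of $F$ twisted by $\sqrt{(x-t)(x-u)}$.
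Suppose that the fibers of $V$ occur in a known variation $W$.
The Ax--Schanuel theorem and Griffiths transversality then force each simple factor of the monodromy of $V$ either to be shared with $W$ or to be of Shimura type.
After a preliminary twist of $F$, the second alternative does not occur.
This gives control of the adjoint monodromy of $V$ only, but that suffices, because $F$ reappears in the degeneration of $\End V$ along $t=u$.

We use the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo (\cite{BCFN}), which requires no lattice.
The idea of playing it off against Griffiths transversality is due to Baldi, Klingler and Ullmo (\cite{BKU}), in the setting of integral variations.
The use of twists and middle convolution to produce large monodromy groups goes back to Katz (\cite{Katz1,Katz2}).

\subsection*{What remains open}

Theorem~\ref{thm:A} reduces geometric origin over a base to geometric origin over a point.
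It does not say which Hodge structures are geometric.
In particular, it does not prove Simpson's conjecture that integral variations are of geometric origin (\cite[Conjecture~12.4]{Simpson}), and it says nothing about conservativity of the Hodge realization.
The proof uses the uncountability of $\C$.
For $X$ defined over $\overline{\Q}$, we do not know whether it suffices to test on varieties defined over $\overline{\Q}$.

\subsection*{Notation and conventions}

\noindent\textbf{Varieties:}
A variety is a separated $\C$-scheme of finite type, and $\pt=\operatorname{Spec}\C$.
A set of complex points of an irreducible variety is \emph{thin} if it lies in a countable union of proper closed subvarieties.
The set of all complex points is not thin.

\smallskip
\noindent\textbf{Hodge modules:}
Hodge structures and Hodge modules are rational and graded polarizable.
We write $\rat$ for the underlying complex of sheaves, $\mathbb D$ for Verdier duality, and $\cH^i$ for cohomology with respect to the t-structure on $\D(X)$ that lifts the standard one on sheaves.
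The \emph{constituents} of $M\in\D(X)$ are the simple subquotients of its perverse cohomology modules.
We use the following results of \cite{Saito} without comment: the six functors and their effect on weights; the decomposition of a pure complex into shifted simple modules; and the self-duality of simple modules up to Tate twist.

\smallskip
\noindent\textbf{Variations:}
A \emph{variation} is a finite direct sum of polarizable pure rational variations of Hodge structure on a smooth connected variety, with quasi-unipotent local monodromy at infinity.
We view it as an object of $\D(-)$ in standard degree zero.
Its Hodge filtration is algebraic for the algebraic structure with regular singularities.
Its local system is semisimple, and its global sections form a Hodge substructure of each fiber.
These facts need no lattice (\cite{Saito}, \cite[\S1]{Deligne2}).

\section{Subformalisms of mixed Hodge modules}

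\setcounter{thm}{-1}
\begin{notation}
The letter $\cW$ denotes a countable set of variations, whose bases may differ.
\end{notation}

\begin{motivation}
The geometric Hodge structures are uncountable in number, but they move in countably many families.
This is the only property of them that we need, and it is shared by every countably generated subformalism.
\end{motivation}

\begin{summary}\
\begin{itemize}
\item Example~\ref{ex:DH} places Drew's categories among the subformalisms of $\D(-)$.
\item Proposition~\ref{prop:countable} gives the countability property in general. It is needed for Theorem~\ref{thm:B} only.
\end{itemize}
\end{summary}

\begin{defn}
\label{def:sub}
A \emph{subformalism} $\cD$ consists of a strictly full triangulated subcategory $\cD(X)\subseteq\D(X)$ for every variety $X$, such that:
\begin{enumerate}
\item $\Q(r)\in\cD(\pt)$ for every $r\in\mathbf Z$;
\item $\cD$ is stable under $f^*$, $f_*$, $f_!$, $f^!$, $\otimes$ and $\iHom$;
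\item every constituent of an object of $\cD(X)$ belongs to $\cD(X)$.
\end{enumerate}
We write $\gen\cW$ for the smallest subformalism containing $\cW$.
\end{defn}

\begin{rmk}
\label{rmk:thick}
Each $\cD(X)$ is thick, by $(3)$.
Conversely, the thick subcategory generated by a set $\Sigma$ of simple modules satisfies $(3)$, since it consists of the complexes with all constituents in $\Sigma$.

A simple module restricts to a shifted variation on a dense open subset of its support, and it is a constituent of the extension by zero of that variation.
Hence every countably generated subformalism has the form $\gen\cW$.
\end{rmk}

\begin{defn}
A mixed Hodge structure is \emph{of type $\cW$} if each of its simple subquotients is a Tate twist of a direct summand of a fiber of a member of $\cW$.
An object of $\D(\pt)$ is of type $\cW$ if its cohomology groups are.
These objects form a thick subcategory of $\gen\cW(\pt)$, stable under duals and Tate twists.
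\end{defn}

\begin{ex}
\label{ex:DH}
By \cite{Tubach2}, there are fully faithful functors $\DHc(X)\to\D(X)$ commuting with the six functors.
We identify $\DHc(X)$ with its essential image.
By the definition of constructibility, this is the thick subcategory generated by the objects $f_\sharp\Q_Y(r)$ with $f:Y\to X$ smooth, where $f_\sharp$ is left adjoint to $f^*$.

It is also generated by the objects $p_*\Q_Y(r)$ with $p$ proper and $Y$ smooth over $\C$ (\cite[\S9]{Drew}).
These are pure, hence sums of shifted simple modules.
By Remark~\ref{rmk:thick}, $\DHc(-)$ is a subformalism, and it is contained in every other one.

Let $\cW_{\mathrm{geo}}$ be the countable set of variations $\mathrm R^ip_*\Q$, where $p$ is the base change to $\C$ of a smooth projective morphism onto a smooth connected $\overline\Q$-variety.
By spreading out, every smooth projective complex variety is a fiber of such a morphism.
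Thus the Hodge structures of type $\cW_{\mathrm{geo}}$ are the geometric ones, these are exactly the Hodge structures in $\DHc(\pt)$, and $\gen{\cW_{\mathrm{geo}}}=\DHc(-)$.
\end{ex}

\begin{prop}
\label{prop:countable}
There is a countable set $\cW'$ of variations in $\gen\cW$ such that every object of $\gen\cW(\pt)$ is of type $\cW'$.
\end{prop}

\begin{proof}
Choose a countable algebraically closed field $k\subseteq\C$ and $k$-models of the bases of the members of $\cW$.
As $X_0$ ranges over $k$-varieties, let $\cC(X_0)\subseteq\D(X_{0,\C})$ be the smallest system of sets of isomorphism classes that contains $\cW$ and the Tate objects and is stable under shifts, passage to constituents, and the six functors along $k$-morphisms.
It is countable and contained in $\gen\cW$.

Given $L\in\cC(X_0)$ and a $k$-morphism $X_0\to T$ with $T$ smooth and connected, there is a dense open subset of $T_\C$ over which $X_{0,\C}$, with a stratification adapted to $L$, is topologically locally trivial (\cite{Verdier}).
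There are countably many such pairs.
Enlarging $k$ countably many times and taking the union, we may assume that all these open subsets are defined over $k$.

For a complex variety $X$, let $\cD(X)$ be the thick subcategory generated by the objects $g^*K$, where $g:X\to X_{0,\C}$ is any morphism and $K\in\cC(X_0)$.
We claim that $\cD$ is a subformalism.
It is stable under pullbacks, and under tensor products because $\cC$ is stable under external products.

Any finite diagram of complex varieties is the fiber of a diagram of $k$-varieties over a smooth connected $k$-variety $T$, at a point $\tau\in T(\C)$ lying in no proper closed $k$-subvariety.
Each generator $g^*K$ therefore has the form $i^*K'$, where $i:X\to\mathcal X_\C$ is the inclusion of such a fiber and $K'\in\cC(\mathcal X)$.
Including a given morphism $f:X\to Y$ in the diagram and using base change, we find that $\cD$ is stable under $f_!$.

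Let $L$ be a constituent of $K'$ and $d=\dim T$.
By our choice of $k$, local triviality holds near $\tau$, so the canonical morphism $i^*L(-d)[-2d]\to i^!L$ is an isomorphism.
Hence $i^*L$ is pure.
It follows that $\cD(X)$ is generated by simple modules.
It therefore satisfies Definition~\ref{def:sub}$(3)$ and is stable under $\mathbb D$, and duality gives stability under the remaining three functors.

Thus $\cD=\gen\cW$, and $\gen\cW(\pt)$ is generated by the stalks of the objects of $\cC$ at complex points.
For each such object $K$, choose an adapted stratification with smooth connected strata.
Take for $\cW'$ the weight-graded pieces of the restrictions of the $\cH^iK$ to these strata.
\end{proof}

\section{Variations with common fibers}

\setcounter{thm}{-1}
\begin{notation}
We fix a countable set $\cW$ of variations and a pure variation $V$ on a smooth connected variety $P$.
The \emph{connected monodromy group} of a variation is the identity component of the Zariski closure, over $\Q$, of its monodromy.
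\end{notation}

\begin{motivation}
Every polarizable Hodge structure of type $\{(1,0),(0,1)\}$ occurs in a universal family of abelian varieties.
So two variations can share fibers without any relation between their monodromy groups.
We show that the Shimura case is the only source of such coincidences.
\end{motivation}

\begin{summary}\
\begin{itemize}
\item Proposition~\ref{prop:AS} bounds the part of the monodromy that two variations with common fibers fail to share.
\item Corollary~\ref{cor:AS} turns this into a statement about $\gen\cW$.
\end{itemize}
\end{summary}

\begin{defn}
A Hodge structure of weight zero is \emph{of Shimura type} if its Hodge types belong to $\{(-1,1),(0,0),(1,-1)\}$.
\end{defn}

\begin{lemma}
\label{lem:ideal}
Let $H\subseteq\GL(V_p)$ be the connected monodromy group of $V$.
Then $H$ is reductive, and its center preserves the Hodge filtration of $V_p$.
Every ideal of $\Lie H$ is a Hodge substructure of $\End V_p$, whose Hodge numbers are unchanged by parallel transport.
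\end{lemma}

\begin{proof}
After a finite \'etale base change, the monodromy is Zariski dense in $H$.
Semisimplicity shows that $H$ is reductive.
It is therefore the pointwise stabilizer of its spaces of invariants in the tensor constructions on $V_p$.
These spaces are Hodge substructures, so the circle action defining the Hodge structure on $V_p$ normalizes $H_\R$.
As the circle is connected, it acts trivially on the center of $H_\R$ and preserves each simple ideal of $\Lie H_\R$.
This holds at every point, and the Hodge decomposition varies continuously.
\end{proof}

\begin{thm}[Bl\'azquez-Sanz, Casale, Freitag, Nagloo]
\label{thm:BCFN}
Let $G$ be a connected semisimple complex algebraic group, and $\cP\to Z$ an algebraic $G$-torsor with a flat connection over a smooth connected variety, with monodromy Zariski dense in $G$.
Let $\cZ$ be an irreducible analytic germ contained in a horizontal leaf, whose image in $Z$ is Zariski dense.
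Then the Zariski closure of $\cZ$ in $\cP$ has dimension at least $\dim\cZ+\dim G$.
\end{thm}

\begin{proof}
This is the case of \cite[Theorem~A]{BCFN} in which the group is semisimple; such groups are sparse in the sense required there.
See also \cite[\S3.1]{BT}.
\end{proof}

\begin{prop}
\label{prop:AS}
Let $W$ be a pure variation of the same weight as $V$ on a smooth connected variety $S$.
Let $\phi:V\to W$ be an injective morphism of rational local systems on an analytic open subset of $P\times S$, and $\cZ$ an irreducible component of the locus where $\phi$ is a morphism of Hodge structures.
Let $Z$ be the smooth locus of the Zariski closure of $\cZ$, let $H$ be the connected monodromy group of $(V\oplus W)|_Z$, and let $K$ be the kernel of the action of $H$ on $W$.
Then $\fk=\Lie K$ is of Shimura type.
\end{prop}

\begin{proof}
Choose a smooth point $z_0$ of $\cZ$ that lies in $Z$ and on no other component of the locus in question.
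Replace $Z$ by a connected finite \'etale cover so that the monodromy lies in $H$, and lift $z_0$.
In a small ball $\Omega\subseteq Z$ around $z_0$, the locus where $\phi$ is a morphism of Hodge structures is a connected submanifold that is Zariski dense in $Z$.
We still denote it by $\cZ$.
Over $\Omega$, we identify all fibers with those at $z_0$ by parallel transport.

The connection with regular singularities on $V\oplus W$ defines an algebraic flat $H_\C$-torsor $\cP\to Z$ (\cite{Deligne1}).
Its points over $z$ are the isomorphisms $\psi:(V\oplus W)_{z,\C}\to(V\oplus W)_{z_0,\C}$ given by parallel transport followed by an element of $H(\C)$.
Thus $\cP|_\Omega=\Omega\times H(\C)$, and the local leaves are the sets $\Omega\times\{h\}$.
The conditions
\[
\phi(\psi F^iV_z)\subseteq\psi F^iW_z\qquad(i\in\mathbf Z)
\]
define a closed algebraic subset $\cY\subseteq\cP$, which meets $\Omega\times\{1\}$ in $\cZ\times\{1\}$.
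By Lemma~\ref{lem:ideal}, $\cY$ is stable under the center of $H$.
It is therefore the inverse image of a closed subset $\overline\cY$ of the associated $H^{\mathrm{ad}}_\C$-torsor.

Let $\cY_0\subseteq\overline\cY$ be the Zariski closure of $\cZ\times\{1\}$.
Theorem~\ref{thm:BCFN} gives
\[
\dim\cZ\leq\dim\cY_0-\dim H^{\mathrm{ad}}.
\]
The holomorphic map $\cY_0|_\Omega\to H^{\mathrm{ad}}(\C)$ has equidimensional source, and its fiber over $1$ is $\cZ$.
By the displayed inequality and the open mapping theorem, it is open at $(z_0,1)$.
In other words, for every $h\in H(\C)$ near $1$ there is a point $z$ near $z_0$ with $(z,h)\in\cY$.
In particular, every neighborhood of $(z_0,1)$ in the analytic set
\[
\cY_K=\{(z,h)\in\Omega\times K(\C)\mid\phi(hF^iV_z)\subseteq F^iW_z\text{ for all }i\}
\]
projects onto a neighborhood of $1$ in $K(\C)$.

By strictness, $\phi^{-1}(F^iW_{z_0})=F^iV_{z_0}$.
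The dimension of $\phi^{-1}(F^iW_z)$ is upper semicontinuous in $z$, so
\begin{equation}
\label{eq:strict}
\phi^{-1}(F^iW_z)=hF^iV_z
\end{equation}
for all $(z,h)\in\cY_K$ near $(z_0,1)$.
Decompose $\cY_K$ into countably many complex manifolds.
By Sard's theorem, one of them is submersive over $K(\C)$ at a point $(z,h)$ where \eqref{eq:strict} holds.

Let $\xi\in\fk_\C$ and $v\in F^iV_z$.
Choose a holomorphic arc $(z(\epsilon),h(\epsilon))$ in $\cY_K$ through $(z,h)$ with $h'(0)=h\xi$, and a holomorphic section $v(\epsilon)\in F^iV_{z(\epsilon)}$ through $v$.
Then $\phi(h(\epsilon)v(\epsilon))\in F^iW_{z(\epsilon)}$.
Griffiths transversality for $W$ gives
\[
\phi\bigl(h(\xi v+v'(0))\bigr)\in F^{i-1}W_z.
\]
By \eqref{eq:strict}, $\xi v+v'(0)\in F^{i-1}V_z$.
Griffiths transversality for $V$ now gives $\xi v\in F^{i-1}V_z$.
Since $K$ acts faithfully on $V$ and trivially on $W$, we obtain $\fk_\C=F^{-1}\fk_\C$ at $z$.
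Hodge symmetry completes the proof.
\end{proof}

\begin{cor}
\label{cor:AS}
Let $\fg\subseteq\End V$ be a rational local subsystem whose stalks are semisimple ideals in the Lie algebra of the connected monodromy group.
Let $\cA\subseteq\End V$ be the local system of unital associative algebras generated by $\fg$.
Assume that:
\begin{enumerate}
\item no nonzero ideal of a stalk of $\fg$ is of Shimura type;
\item the set of $p\in P$ such that $V_p$ is of type $\cW$ is not thin.
\end{enumerate}
Then there are a dense open subset $P^\circ\subseteq P$ and a variation $\Lambda\in\gen\cW(P^\circ)$ such that $\cA|_{P^\circ}$ is a direct summand of $\rat\Lambda$.
\end{cor}

\begin{proof}
Consider the finite external direct sums of Tate twists of weight components of members of $\cW$ that are pure of the same weight as $V$.
They form a countable set of variations $(S,W)$ in $\gen\cW$, and every fiber $V_p$ of type $\cW$ embeds in a fiber of one of them.
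Cover each $P\times S$ by countably many balls.
On each ball there are countably many injective morphisms $\phi:V\to W$ of rational local systems, and the locus where $\phi$ is a morphism of Hodge structures has countably many irreducible components.
By $(2)$, one of these components $\cZ$ has Zariski dense image in $P$.

Take $Z$, $H$ and $K$ as in Proposition~\ref{prop:AS}, with $Z$ replaced by a finite \'etale cover so that the monodromy lies in $H$.
As $Z\to P$ is dominant, the image of $\pi_1(Z)$ has finite index in $\pi_1(P)$.
So $H$ maps onto the connected monodromy group of $V$, and $K$ is identified with a normal subgroup of the latter.
For $k\in K$ and $\xi\in\fg$, we then have $\Ad(k)\xi-\xi\in\fk\cap\fg$.
This intersection is zero by $(1)$ and Proposition~\ref{prop:AS}.

Hence $K$ acts trivially on $\cA$, and $\cA|_Z$ comes from a representation of $H/K$.
This group is reductive and acts faithfully on $W$.
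Therefore $\cA|_Z$ is a direct summand of the local system underlying a finite sum $\Lambda_Z$ of variations $(W^{\otimes a}\otimes W^{\vee\otimes b})|_Z$.
Choose a locally closed subvariety $Z'\subseteq Z$ that is finite \'etale over a dense open subset $P^\circ\subseteq P$.
The direct image of $\Lambda_Z|_{Z'}$ on $P^\circ$ is the required variation.
\end{proof}

\section{Quadratic twists}

\setcounter{thm}{-1}
\begin{notation}
\label{not:U}
We fix:
\begin{itemize}
\item $T$, a smooth connected variety;
\item $s_1,\dots,s_m$, pairwise disjoint sections of $\A^1_T\to T$;
\item $q:U\to T$, their complement, with fibers $U_\tau$ and fiber coordinate $x$.
\end{itemize}
\end{notation}

\begin{motivation}
We need a family of twisted cohomology groups to which Corollary~\ref{cor:AS} applies.
Since that corollary only yields information about endomorphisms, the original local system must also be recoverable from those.
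A family with two moving branch points meets both requirements.
\end{motivation}

\begin{summary}\
\begin{itemize}
\item Lemma~\ref{lem:prepare} arranges convenient local monodromy by a twist of geometric origin.
\item Proposition~\ref{prop:big} shows that the resulting family has no factor of Shimura type.
\item Proposition~\ref{prop:recover} recovers the original local system when the branch points collide.
\end{itemize}
\end{summary}

\begin{defn}
\label{def:prepared}
A pure variation $F$ on $U$ is \emph{prepared} if there are an integer $r\geq1$ and a subset $I\subseteq\{1,\dots,m\}$ with $|I|>r^2$ such that, for every $\tau\in T$:
\begin{enumerate}
\item each irreducible summand of $F_\C|_{U_\tau}$ has rank at most $r$;
\item the local monodromies of $F|_{U_\tau}$ at $s_1,\dots,s_m,\infty$ do not have $1$ as an eigenvalue;
\item for $k\in I$, all Jordan blocks of the local monodromy at $s_k$ have size $3$ and eigenvalue $-1$.
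\end{enumerate}
\end{defn}

\begin{lemma}
\label{lem:prepare}
Let $\sigma_1,\dots,\sigma_e$ be pure variations on $U$.
After shrinking $T$ and removing further sections from $U$, there are a morphism $g:Y\to U$ and a nonzero pure variation $G$, a direct summand of $g_!\Q_Y[2]$, such that every $\sigma_i\otimes G$ is prepared.
\end{lemma}

\begin{proof}
Let $r\geq 1$ be at least three times the rank of each $\sigma_i$.
Choose distinct constants $a_1,\dots,a_n$, with $n>r^2$, none of which is identically equal to one of the $s_k$.
Put $h(x)=\prod_j(x-a_j)$.
Let $b_1,\dots,b_l$ be the distinct sections among the $s_k$ and the roots of $h-1$.
Shrink $T$ so that the $a_j$ and $b_i$ are pairwise disjoint, and replace $U$ by their complement.

Let $L$ be the first cohomology of the elliptic curve $y^2=z(z-1)(z-h(x))$ over $U$.
Its local monodromy at $a_j$ is unipotent and nontrivial.
Let $\chi$ be the rank-one variation defined by $\sqrt h$.
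Since $\sigma_i$ extends across $a_j$, the local monodromy of $\sigma_i\otimes\Sym^2L\otimes\chi$ at $a_j$ is as in Definition~\ref{def:prepared}$(3)$.

Choose a prime $\ell$ dividing neither $l$ nor the order of any eigenvalue of a local monodromy of any $\sigma_i\otimes\Sym^2L\otimes\chi$ on $U_\tau$.
Let $\kappa$ be the complement of the constant sheaf in the direct image of $\Q$ from the cover $y^\ell=\prod_i(x-b_i)$.
Then $\kappa_\C$ is a sum of rank-one local systems, each with trivial local monodromy at the $a_j$, and with local monodromy of order $\ell$ at the $b_i$ and at $\infty$.
Hence $G=\Sym^2L\otimes\chi\otimes\kappa$ makes every $\sigma_i\otimes G$ prepared, with $I$ indexing the $a_j$.
For $Y$, take the fiber product of the two finite covers and two copies of the elliptic curve.
It is smooth and projective over $U$, so $G$ is a summand of $g_!\Q_Y[2]$.
\end{proof}

\begin{defn}
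\label{def:V}
Let $F$ be prepared.
Let $\delta:U\to U\times_TU$ be the diagonal and $j:P\hookrightarrow U\times_TU$ its complement.
Let $\pi:C\to P$ be the family of curves whose fiber at $p=(\tau,t,u)$ is $C_p=U_\tau-\{t,u\}$.
Let $\theta$ be the rank-one variation on $C$ defined by $\sqrt{(x-t)(x-u)}$.
The \emph{family of quadratic twists} of $F$ is
\[
V=\cH^1\pi_!(F\otimes\theta),\qquad V_p=\Hc^1(C_p,F\otimes\theta).
\]
The local monodromies of $F\otimes\theta$ at the punctures of $C_p$, including $\infty$, have no nonzero invariants.
Hence $\pi_!(F\otimes\theta)\simeq\pi_*(F\otimes\theta)$, this complex is concentrated in degree $1$, and $V$ is a pure variation.

The projection $P\to U$, $(\tau,t,u)\mapsto(\tau,u)$, is a locally trivial fibration with connected fibers $U_\tau-\{u\}$.
Let $\Gamma\subseteq\GL(V_p)$ be the monodromy group of the fiber through $p$.
It is normal in the monodromy group of $P$.
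By Lemma~\ref{lem:ideal} the Lie algebra of its Zariski closure is reductive; let $\fg_p$ be its derived algebra.
The $\fg_p$ form a local subsystem $\fg\subseteq\End V$ of semisimple ideals, as in Corollary~\ref{cor:AS}.
We let $\cA$ be the local system of algebras that it generates.

Finally, let $P_\tau$ be the fiber of $P$ over $\tau\in T$.
A decomposition of $F_\C|_{U_\tau}$ into irreducible local systems $E$ induces a decomposition of $V_\C|_{P_\tau}$ into local systems $V(E)$, with stalks $\Hc^1(C_p,E\otimes\theta)$.
\end{defn}

\begin{rmk}[Monodromy matrices]
\label{rmk:DR}
Fix $\tau$, $u$ and $E$, and put $s_0=u$.
The restriction of $V(E)$ to $U_\tau-\{u\}$ is Katz's middle convolution $\mathrm{MC}_{-1}$ of the irreducible local system $E'$ obtained by twisting $E$ by $\sqrt{x-u}$.
Dettweiler and Reiter computed its monodromy (\cite[Theorem~1.1]{DR}), as follows.

Let $A_0,\dots,A_m$ be the monodromy operators of $E'$ along standard loops around $s_0,\dots,s_m$.
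Let $E_0,\dots,E_m$ be copies of the stalk of $E'$, and $\iota_k$ the inclusion of $E_k$ in their direct sum.
Define operators $B_k$ on this sum by
\begin{equation}
\label{eq:DR}
(B_k-1)(v_0,\dots,v_m)=\iota_k\Bigl(-(A_k+1)v_k+\sum_{i\neq k}\pm(A_i-1)v_i\Bigr).
\end{equation}
The signs depend only on whether $i<k$, and will not matter.
The middle convolution is the quotient of this representation by the sum of the subspaces $\bigoplus_k\ker(A_k-1)$ and $\bigcap_k\ker(B_k-1)$.
The second subspace is isomorphic to $\ker(A_0\cdots A_m+1)$.

In our case $A_0=-1$, and $-A_0\cdots A_m$ is the inverse of the local monodromy of $E$ at $\infty$.
Both subspaces therefore vanish, by Definition~\ref{def:prepared}$(2)$.
So the stalk of $V(E)$ is $\bigoplus_kE_k$, and $\Gamma$ acts on it through the group generated by the $B_k$.

Let $k\in I$.
By \eqref{eq:DR}, $B_k-1$ has image $E_k$, maps $E_i$ isomorphically onto $E_k$ for $i\neq k$, and acts on $E_k$ as the nilpotent operator $-(A_k+1)$, whose square is nonzero.
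Hence $B_k$ is unipotent.
This holds for every summand $E$, so the local monodromy of $V$ at $s_k$ is unipotent and its logarithm $N_k$ belongs to $\fg_p$.
On $V(E)$ we have
\begin{equation}
\label{eq:N}
\im N_k=E_k,\qquad N_k^3\neq0,\qquad N_k\text{ is injective on }E_i\text{ for }i\neq k.
\end{equation}
\end{rmk}

\begin{prop}
\label{prop:big}
Let $F$ be prepared and $p=(\tau,t,u)\in P$.
\begin{enumerate}
\item Each $V(E)_p$ is an irreducible representation of $\fg_{p,\C}$.
\item No nonzero ideal of $\fg_p$ is of Shimura type.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the subscript $p$, and begin by checking that $\Gamma$ acts irreducibly on $V(E)$.
Let $V'$ be a nonzero stable subspace, and regard each $V'_k=V'\cap E_k$ as a subspace of the stalk of $E'$.
Since $\bigcap_k\ker(B_k-1)=0$, some $V'_k$ is nonzero.
By \eqref{eq:DR}, $A_iV'_i=V'_i$ and $(A_i-1)V'_i\subseteq V'_k$ for $i\neq k$.
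As $A_i-1$ is invertible, it follows that all the $V'_k$ coincide and are stable under all the $A_i$.
Irreducibility of $E'$ gives $V'=V(E)$.

We will use the following observation twice.
\begin{quote}
$(\ast)$ If $\fa$ is an ideal of $\fg$ normalized by $\Gamma$, and $A\subseteq V(E)$ is an irreducible $\fa_\C$-submodule of dimension greater than $r$, then $A=V(E)$.
\end{quote}
Indeed, $B_k$ fixes pointwise a subspace of codimension at most $r$, so $A\cap B_kA\neq0$.
Since $B_kA$ is also an irreducible $\fa_\C$-submodule, $B_kA=A$.
Thus $A$ is stable under $\Gamma$.

For Claim $(1)$, fix $i\in I$ and choose an irreducible $\fg_\C$-submodule $A\subseteq V(E)$ with $N_iA\neq0$.
By \eqref{eq:N}, $A$ contains a nonzero vector $v\in E_i$, and hence the nonzero vectors $N_kv\in E_k$ for $k\in I-\{i\}$.
So $\dim A\geq|I|>r$, and $(\ast)$ applies with $\fa=\fg$.

For Claim $(2)$, write $\fg=\fa\oplus\fb$, where $\fb$ is the sum of the $\Q$-simple ideals of Shimura type and $\fa$ is the sum of the others.
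By Lemma~\ref{lem:ideal}, both are normalized by $\Gamma$.
By Claim $(1)$, $V(E)$ is the tensor product of an irreducible $\fa_\C$-module and an irreducible $\fb_\C$-module.
Its dimension exceeds $r^2$, so one of the two factors has dimension greater than $r$.
By $(\ast)$, one of $\fa_\C$ and $\fb_\C$ acts irreducibly.
The other acts by scalars, hence trivially.

Suppose that $\fa$ acts trivially on $V(E)$, and fix distinct $i,k\in I$.
The ideal $\fb$ defines a variation of Shimura type on $U_\tau-\{u\}$, with local monodromy $\exp(\ad N_i)$ at $s_i$.
The operator $\ad N_i$ has type $(-1,-1)$ on the limit mixed Hodge structure, whose graded pieces $\operatorname{gr}_F^a$ vanish for $|a|>1$.
Hence $(\ad N_i)^3=0$ on $\fb$, and therefore on the image of $\fg$ in $\End V(E)$.
Applying this to $N_k$ gives
\[
N_kN_i^3=N_i^3N_k-3N_i^2N_kN_i+3N_iN_kN_i^2
\]
on $V(E)$.
The image of the left side lies in $E_k$, and that of the right side in $E_i$, so both sides vanish.
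But $\im N_i^3$ is a nonzero subspace of $E_i$, on which $N_k$ is injective.
This is a contradiction.

So $\fb$ acts trivially on every $V(E)$, and $\fb=0$.
\end{proof}

\begin{prop}
\label{prop:recover}
Let $F$ be prepared and $\tau\in T$.
Every irreducible summand $E$ of $F_\C|_{U_\tau}$ is a subquotient of the local system $(\delta^*\mathrm R^0j_*\cA_\C)|_{U_\tau}$.
\end{prop}

\begin{proof}
On local systems, $\delta^*\mathrm R^0j_*$ takes invariants under the local monodromy around the diagonal, so it commutes with restriction to the fiber over $\tau$.
By Proposition~\ref{prop:big}$(1)$ and Burnside's theorem, the morphism of local systems $\cA_\C|_{P_\tau}\to\End V(E)$ is surjective.
It splits, by semisimplicity.
We may therefore replace $\cA_\C$ by $\End V(E)$.

Choose a smooth positive function $\varrho$ on $U_\tau$ such that the closed disk of radius $\varrho(u)$ around $u$ lies in $U_\tau$.
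Let $\Delta_u$ be the corresponding open disk.
We work over the punctured neighborhood $\{(t,u)\mid0<|t-u|<\varrho(u)\}$ of the diagonal.
Outside $\Delta_u$, the principal branch of
\[
(x-u)\Bigl(1+\frac{u-t}{x-u}\Bigr)^{1/2}
\]
is a square root of $(x-t)(x-u)$.
It trivializes $\theta$ there, continuously in $(t,u)$.
Put
\[
V'=\Hc^1(\Delta_u-\{t,u\},E\otimes\theta),\qquad V''=\Hc^1(U_\tau-\Delta_u,E).
\]
We have $\Hc^0(U_\tau-\Delta_u,E)=0$, since this space is connected and not compact.
We also have $\Hc^2(\Delta_u-\{t,u\},E\otimes\theta)=0$, since the monodromy around $t$ is $-1$.
There is thus an exact sequence of local systems
\[
0\to V'\to V(E)\to V''\to0.
\]

The space $\Hc^1(\Delta_u-\{t,u\},\theta)$ is one-dimensional, by its Euler characteristic.
The boundary map into it from $\HH^0(\partial\Delta_u,\theta)=\Q$ is injective, because $\theta$ has no nonzero compactly supported section on $\overline\Delta_u-\{t,u\}$.
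So this line is canonically trivial, and $V'$ is the pullback of $E$ along $(t,u)\mapsto u$.

The local system $V''$ is also pulled back along $(t,u)\mapsto u$.
Since $\Hc^1(\Delta_u,E)=0$, it contains the constant local system with stalk $R=\Hc^1(U_\tau,E)$.
This space is nonzero, because $m\geq2$ and so $U_\tau$ has negative Euler characteristic.

It follows that $\Hom(V'',V')\subseteq\End V(E)$ extends across the diagonal.
Its restriction to the diagonal is a local subsystem of $\delta^*\mathrm R^0j_*\End V(E)$, and surjects onto $\Hom(R,V')=R^\vee\otimes E$.
\end{proof}

\section{The converse theorem}

\setcounter{thm}{-1}
\begin{notation}
We fix a countable set $\cW$ of variations and put $\cD=\gen\cW$.
\end{notation}

\begin{motivation}
The two preceding sections identify the local system underlying a variation along the fibers of a family of curves.
The remaining information, namely the Hodge structure and the dependence on the base, can be read off along a section.
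This permits an induction on dimension.
\end{motivation}

\begin{summary}\
\begin{itemize}
\item Proposition~\ref{prop:step} is the inductive step for a prepared variation.
\item Theorem~\ref{thm:main} treats arbitrary complexes, and its corollaries give the theorems of the introduction.
\item Example~\ref{ex:rotation} shows that tests on points and curves do not suffice.
\end{itemize}
\end{summary}

\begin{prop}
\label{prop:step}
Let $F$ be a prepared variation on $q:U\to T$, and $V$ its family of quadratic twists.
Assume that:
\begin{enumerate}
\item the set of $p\in P$ such that $V_p$ is of type $\cW$ is not thin;
\item $e^*F$ belongs to $\cD$ for every section $e$ of $q$ over a dense open subset of $T$.
\end{enumerate}
Then $F\in\cD(U)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:big}$(2)$ and Corollary~\ref{cor:AS}, there are a dense open subset $P^\circ\subseteq P$ and a variation $\Lambda\in\cD(P^\circ)$ such that $\cA|_{P^\circ}$ is a direct summand of $\rat\Lambda$.
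Let $j^\circ$ be the inclusion of $P^\circ$ in $U\times_TU$.
The diagonal is a divisor, so it is not contained in the closure of $P-P^\circ$.
There is thus a dense open subset $U^\circ\subseteq U$ such that $P^\circ$ and $P$ agree near $\delta(U^\circ)$.

On $U^\circ$, the object $\cH^0(\delta^*j^\circ_*\Lambda)$ is an admissible variation of mixed Hodge structure whose local system contains $\delta^*\mathrm R^0j_*\cA$ as a direct summand.
Let $\Lambda_1$ be the sum of its weight-graded pieces.
This is a variation in $\cD(U^\circ)$.

Shrink $T$ so that $q:U^\circ\to T$ is a locally trivial fibration with a section $e$.
Put
\[
\Xi=\cH^0q_*(\Lambda_1^\vee\otimes F).
\]
Its stalk at $\tau$ is the space of morphisms of local systems $\Lambda_1|_{U^\circ_\tau}\to F|_{U^\circ_\tau}$.
The adjunction morphism $q^*\Xi\to\Lambda_1^\vee\otimes F$ is injective, so $\Xi$ embeds in $e^*\Lambda_1^\vee\otimes e^*F$.
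By $(2)$, $\Xi\in\cD(T)$.

On each curve $U^\circ_\tau$, the local systems $F_\C$ and $\Lambda_{1,\C}$ are semisimple.
By Proposition~\ref{prop:recover}, every irreducible summand of the first occurs in the second.
The evaluation morphism $q^*\Xi\otimes\Lambda_1\to F$ is therefore surjective.
So $F$ belongs to $\cD$ over a dense open subset of $U$, and hence over $U$ by Remark~\ref{rmk:thick}.
\end{proof}

\begin{defn}
An object $M\in\D(X)$ \emph{has cohomology of type $\cW$} if $\Hc^i(Y,f^*M)$ is of type $\cW$ for every morphism $f:Y\to X$ and every $i$.
\end{defn}

\begin{lemma}
\label{lem:test}\
\begin{enumerate}
\item The objects with cohomology of type $\cW$ form thick subcategories stable under $f^*$, under $f_!$, and under tensor product with direct summands of shifts of objects $g_!\Q$.
\item If $\HH^i(Y,f^*M)$ is of type $\cW$ for every smooth $f:Y\to X$ and every $i$, then $\mathbb DM$ has cohomology of type $\cW$.
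\end{enumerate}
\end{lemma}

\begin{proof}
Claim $(1)$ follows from base change and the projection formula.

For Claim $(2)$, the objects $N$ such that $\mathrm R\Gamma(X,\iHom(N,M))$ is of type $\cW$ form a thick subcategory of $\D(X)$.
By hypothesis it contains $f_\sharp\Q(r)$ for $f$ smooth.
By Example~\ref{ex:DH} it contains $\DHc(X)$, and in particular $g_!\Q_Y$ for any $g:Y\to X$.
Finally, $\mathrm R\Gamma(X,\iHom(g_!\Q_Y,M))$ is dual to
\[
\mathrm R\Gamma_{\mathrm c}(X,g_!\Q_Y\otimes\mathbb DM)\simeq\mathrm R\Gamma_{\mathrm c}(Y,g^*\mathbb DM).\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:main}
Let $M\in\D(X)$.
Suppose either that $M$ has cohomology of type $\cW$, or that $\HH^i(Y,f^*M)$ is of type $\cW$ for every smooth $f:Y\to X$ and every $i$.
Then $M\in\gen\cW(X)$.
\end{thm}

\begin{proof}
Since $\cD$ is stable under $\mathbb D$, Lemma~\ref{lem:test}$(2)$ reduces the second case to the first.
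We argue by induction on $n=\dim X$.
The case $n=0$ is immediate, so let $n>0$.

By the localization triangle and the inductive hypothesis, it suffices to prove that $M$ belongs to $\cD$ over a dense open subset.
We may thus assume that $X$ is smooth and connected, and shrink it at will.
We may also replace it by a finite \'etale cover $g$, because $M$ is a direct summand of $g_*g^*M$.

After shrinking, there is a finite \'etale morphism $g$ from $X$ onto an open subset of $\A^n$.
As $M$ is a direct summand of $g^*g_!M$, we may replace $M$ by $g_!M$.
Project to $\A^{n-1}$, shrink again, and make a finite \'etale base change that splits the boundary.
We arrive at the case where $X=U\to T$ is as in Notation~\ref{not:U}, with $\dim T=n-1$, and where every $\cH^iM$ is an admissible variation of mixed Hodge structure.

Apply Lemma~\ref{lem:prepare} to the simple subquotients of the $\cH^iM$, and let $G$ be the resulting variation.
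Let $\sigma$ be one of these subquotients, and put $F=\sigma\otimes G$.
Since $G\in\cD(U)$ and $\sigma$ is a direct summand of $F\otimes G^\vee$, it is enough to verify the two hypotheses of Proposition~\ref{prop:step} for $F$.

Let $p\in P$.
By Lemma~\ref{lem:test}$(1)$, $\mathrm R\Gamma_{\mathrm c}(C_p,M\otimes G\otimes\theta)$ is of type $\cW$.
For every simple subquotient $\sigma'$ of any $\cH^iM$, the complex $\mathrm R\Gamma_{\mathrm c}(C_p,\sigma'\otimes G\otimes\theta)$ is concentrated in degree $1$, since $\sigma'\otimes G$ is prepared.
Hence
\[
\Hc^{i+1}(C_p,M\otimes G\otimes\theta)\simeq\Hc^1(C_p,\cH^iM\otimes G\otimes\theta),
\]
and for a suitable $i$ this Hodge structure has $V_p=\Hc^1(C_p,F\otimes\theta)$ as a subquotient.
So every fiber $V_p$ is of type $\cW$.

Let $e$ be a section of $U\to T$ over a dense open subset.
Then $e^*M$ has cohomology of type $\cW$, so it belongs to $\cD$ by induction.
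The variation $e^*\sigma$ is a subquotient of some $\cH^ie^*M$.
Hence $e^*\sigma$ and $e^*F$ belong to $\cD$ as well.
\end{proof}

\begin{cor}
\label{cor:A}
Theorem~\ref{thm:A} holds.
\end{cor}

\begin{proof}
Condition $(1)$ implies $(2)$ and $(3)$ by Example~\ref{ex:DH}.
The converses are Theorem~\ref{thm:main} for $\cW=\cW_{\mathrm{geo}}$.

By Example~\ref{ex:DH} and Remark~\ref{rmk:thick}, a simple variation in $\DHc(X)$ is a direct summand of a shift of $p_*\Q_Y(r)$, with $p$ proper and $Y$ smooth.
By Chow's lemma and resolution of singularities we may take $p$ projective, and it is then smooth over a dense open subset $X^\circ\subseteq X$.
Finally, $\pi_1(X^\circ)\to\pi_1(X)$ is surjective, so a lattice stable over $X^\circ$ is stable over $X$.
\end{proof}

\begin{cor}
\label{cor:B}
Theorem~\ref{thm:B} holds.
\end{cor}

\begin{proof}
By Remark~\ref{rmk:thick}, we may write $\cD=\gen\cW$.
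The stated condition on $M$ is necessary by Definition~\ref{def:sub}.
It is sufficient by Theorem~\ref{thm:main}, applied to the set $\cW'$ of Proposition~\ref{prop:countable}, since $\gen{\cW'}\subseteq\cD$.
If $\cD'(\pt)\subseteq\cD(\pt)$, then every object of $\cD'$ satisfies this condition.
The assertion about $\DHc(-)$ follows because it is countably generated and contained in every subformalism.
\end{proof}

\begin{rmk}
\label{rmk:single}
On a curve, two Hodge structures are enough.
Let $T=\pt$ and let $F$ be prepared.
If $F$ has a geometric fiber at a non-thin set of points but does not belong to $\DHc(U)$, then $V_p$ is geometric only for $p$ in a thin set.
Indeed, the proof of Proposition~\ref{prop:step} uses hypothesis $(2)$ for just one point $e$ of a dense open subset.
So $F$ is of geometric origin if and only if a very general fiber and the cohomology of a very general quadratic twist are geometric.
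\end{rmk}

\begin{ex}
\label{ex:rotation}
Let $X$ be an elliptic curve.
Let $\sigma$ be the local system with stalk $\Q(\sqrt{-1})$ on which one generator of $\pi_1(X)$ acts trivially and the other by multiplication by $(3+4\sqrt{-1})/5$.
The norm form makes $\sigma$ a polarizable variation of type $(0,0)$.
It preserves no lattice, so it does not belong to $\DHc(X)$.

If $\dim Y\leq1$, then the weight-graded pieces of $\Hc^i(Y,f^*\sigma)$ have Hodge types in $\{0,1\}^2$.
They are sums of Tate structures and first cohomology groups of abelian varieties, hence geometric.
On the other hand, apply Remark~\ref{rmk:single} to $g_*\sigma\otimes G$, where $g$ is a finite \'etale morphism from an open subset of $X$ to an open subset of $\A^1$ and $G$ is given by Lemma~\ref{lem:prepare}.
We obtain a smooth threefold $Y\to X$ such that $\Hc^3(Y,f^*\sigma)$ is not geometric.
\end{ex}

\section{Extension data}

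\setcounter{thm}{-1}
\begin{notation}
Let $\DM(X)$ be the $\infty$-category of rational \'etale motives over a variety $X$.
We write $\rho$ for the Hodge realization from its constructible objects to $\D(X)$.
It commutes with the six functors, and $\rat\circ\rho$ is the Betti realization (\cite{Tubach1}).
A \emph{Hodge sheaf} is an object of the heart of the standard t-structure on $\D(X)$.
\end{notation}

\begin{motivation}
Every extension of $\Q$ by $\Q(2)$ belongs to $\DHc(\pt)$, whether or not it is the realization of a motive.
Here we show that the finer question of which extensions come from motives is also decided over points.
The argument is formal once Theorem~\ref{thm:A} is known.
For local systems, closely related results are due to Ayoub and to Jacobsen (\cite{Ayoub,Jacobsen}).
\end{motivation}

\begin{defn}
A Hodge sheaf on $X$ is \emph{strictly geometric} if it is a subquotient of $\cH^0\rho(N)$ for some constructible $N\in\DM(X)$.
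Over a point, constructible motives are dualizable, so strictly geometric Hodge structures are stable under subquotients, direct sums, tensor products and duals.
\end{defn}

\begin{thm}
\label{thm:strict}
A Hodge sheaf $M$ on $X$ is strictly geometric if and only if its stalks are strictly geometric and $\HH^i(Y,f^*M)$ is geometric for every smooth $f:Y\to X$ and every $i$.
\end{thm}

\begin{proof}
A strictly geometric Hodge sheaf has strictly geometric stalks.
It belongs to $\DHc(X)$, as one sees by restricting to the strata of an adapted stratification and using Definition~\ref{def:sub}$(3)$.
This proves necessity.

Conversely, assume both conditions.
Then $M\in\DHc(X)$ by Theorem~\ref{thm:A}.
Let $\mathcal B$ be the motivic ring spectrum representing rational Betti cohomology.
The Betti realization factors through a fully faithful functor from constructible $\mathcal B$-modules in $\DM(X)$ to complexes of sheaves, compatibly with pullbacks (\cite[17.1.7]{CD}, \cite[\S8]{Drew}).
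The image of this functor is thick and contains the objects $f_\sharp\Q$, so it contains $\rat M$.
Let $\widetilde M$ be the corresponding module.

Let $x\in X(\C)$ and $v\in M_x$.
By adjunction, $v$ corresponds to a morphism $\mathbf 1\to x^*\widetilde M$ in $\DM(\pt)$.
Write the motive underlying $\widetilde M$ as a filtered colimit of constructible motives $N_\alpha$.
Since $\mathbf 1$ is compact, this morphism factors through some $x^*N_\alpha$.
The morphism of modules $\mathcal B\otimes N_\alpha\to\widetilde M$ then induces a morphism of sheaves $\rat\cH^0\rho(N_\alpha)\to\rat M$ whose image contains $v$.
Constructible sheaves are noetherian.
Taking a finite direct sum, we obtain a constructible motive $N$ and a surjection $\rat G\to\rat M$, where $G=\cH^0\rho(N)$.

Let $R=\HH^0(X,\iHom(G,M))$.
This is a mixed Hodge structure on the space $\Hom(\rat G,\rat M)$.
Since $\mathrm R\Gamma(X,\iHom(G,M))$ has no cohomology in negative degrees, adjunction provides an evaluation morphism of Hodge sheaves $R\otimes G\to M$.
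It is surjective by the previous paragraph.
Its stalks give morphisms of Hodge structures $R\to G_x^\vee\otimes M_x$, and finitely many of these are jointly injective.
Hence $R$ is a subquotient of $\HH^0\rho(N')$ for some constructible $N'\in\DM(\pt)$.

It follows that $M$ is a subquotient of $\HH^0\rho(N')\otimes G$.
The complex $\rho(N')$ is the sum of its shifted cohomology groups, because mixed Hodge structures have no higher extension groups beyond the first.
So $\HH^0\rho(N')\otimes G$ is a direct summand of $\cH^0\rho(N'\boxtimes N)$.
\end{proof}

\end{document}
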